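\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{open}{Open Problem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\cf}[2]{\langle #1\,|\,#2\rangle}

\begin{document}
\title{\bf The Exact Connectivity of Token Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The token graph $F_k(G)$ records how $k$ identical tokens can slide along the edges of a graph $G$. We determine the connectivity and the edge-connectivity of $F_k(G)$ for every connected $n$-vertex graph $G$ and all $3\le k\le n-3$. The edge-connectivity equals the minimum degree. So does the connectivity, unless $G$ contains one of two explicit structures formed by twin vertices, in which case it is exactly one less. The range of $k$ is best possible. We also prove that connectivity equals minimum degree for $2\le k\le n-2$ when $G$ is connected and triangle-free. This was conjectured for graphs of girth at least five.
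\end{abstract}

\section{Introduction}

A basic question about any system of moving objects is how many states must be forbidden before the remaining states fall apart. We answer this question for identical tokens sliding on a graph. Let $G$ be a finite simple graph with $n$ vertices. The vertices of the \emph{token graph} $F_k(G)$ are the $k$-subsets of $V(G)$, called \emph{configurations}. Two configurations are adjacent if their symmetric difference is an edge of $G$. The degree of a configuration $A$ is the number $d(A)$ of edges of $G$ leaving $A$. So the connectivity $\kappa$ and edge-connectivity $\lambda$ satisfy
$$\kappa(F_k(G))\le\lambda(F_k(G))\le\delta_k(G):=\min_{|A|=k}d(A)\enspace.$$

Fabila-Monroy, Flores-Pe\~naloza, Huemer, Hurtado, Urrutia and Wood~\cite{token} proved that $\kappa(F_k(G))\ge k(t-k+1)$ if $G$ is $t$-connected, $t\ge k$ and $n\ge kt/2$. They conjectured that the last hypothesis is unnecessary, and Lea\~nos and Trujillo-Negrete~\cite{LT} proved this. Lea\~nos and Ndjatchi~\cite{LN} proved the analogue for edge-connectivity. The equality $\kappa(F_k(G))=\delta_k(G)$ is known for complete graphs~\cite{DR}. Fabila-Monroy, Lea\~nos and Trujillo-Negrete~\cite{trees} proved it for trees, and conjectured it for connected graphs of girth at least five and $2\le k\le n-2$. A preprint of Fischer~\cite[Theorem~2.2]{Fischer} asserts the equality for all connected graphs, but Section~\ref{sect:main} gives a counterexample for each $k\ge3$.

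The obstruction is the following. Vertices are \emph{twins} if they have the same closed neighborhood. A \emph{$k$-bottleneck} is a pair $(R,P)$ of disjoint subsets of $V(G)$ such that
\begin{itemize}
\item $P$ is a set of twins, and every edge leaving $R$ ends in $P$;
\item $|R|=k-1$ or $|R|=n-k-1$; and
\item either $|P|=2$, or $|P|=3$ and exactly one vertex of $R$ has neighbors in $P$.
\end{itemize}
Its \emph{weight} is $d(R\cup\{u\})$ for any $u\in P$.

Our main result is that for every connected graph $G$ and $3\le k\le n-3$,
$$\kappa(F_k(G))=\begin{cases}\delta_k(G)-1&\text{if $G$ has a $k$-bottleneck of weight $\delta_k(G)$,}\\ \delta_k(G)&\text{otherwise,}\end{cases}$$
and $\lambda(F_k(G))=\delta_k(G)$ (Section~\ref{sect:main}). In this range the bound $k(t-k+1)$ therefore holds for all connected graphs of minimum degree $t$, whatever their connectivity. To prove this, we first treat families of configurations that miss a vertex of $G$ (Section~\ref{sect:miss}), and then show that every other small cut-set has nearly $n$ elements (Section~\ref{sect:full}). We prove the conjecture of~\cite{trees}, for all triangle-free graphs, in Section~\ref{sect:tri}. For general graphs the case $k=2$ behaves differently, and we do not settle it (Section~\ref{sect:open}).

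Three of our tools come from earlier work. Parking one token to obtain a parallel copy of a path goes back to~\cite{token}, and is developed in~\cite{trees} under the name of distractors. Subgraphs obtained by fixing tokens are also used in~\cite{token}. Passing to a minimal side of a cut-set is a standard device, as in~\cite{Watkins}.

\section{Basic Properties}\label{sect:basic}

From now on $G$ is connected and $V:=V(G)$. Then $F_k(G)$ is connected~\cite[Theorem~1]{token}. Taking complements gives $F_k(G)\simeq F_{n-k}(G)$, and $k$-bottlenecks are the same as $(n-k)$-bottlenecks. The vertices in a configuration are its \emph{tokens}, and the others are its \emph{holes}.

We write $X+u$ and $X-u$ for adding and removing an element, and $e(u,X)$ for the number of neighbors of $u$ in $X$. In both $G$ and $F_k(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. When a $(k-1)$-set $W$ is fixed, we put
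$$\cf{w}{ux}:=W-w+u+x\qquad\text{and}\qquad\cf{ww'}{uxy}:=W-w-w'+u+x+y\enspace.$$
A family of configurations is \emph{full} if each vertex of $G$ lies in some but not all of its members.

Given a cut-set $\SSS$ of $F_k(G)$, divide the components of $F_k(G)-\SSS$ into two nonempty classes. Call their configurations \emph{positive} and \emph{negative}, and call the members of $\SSS$ \emph{zeros}. We constantly use the fact that a walk from a non-negative configuration to a non-positive one contains a zero.

\begin{lemma}\label{lem:upper}
If $3\le k\le n-3$ and $G$ has a $k$-bottleneck of weight $c$, then $\kappa(F_k(G))\le c-1$.
\end{lemma}

\begin{proof}
By complementation, assume $|R|=k-1$. Let $\rho:=|N(P)\cap R|$, $\sigma:=|N(P)\setminus R|$ and $\A:=\{R+u:u\in P\}$. If $|P|=2$ then $c=\rho+\sigma+1$ and $|N(\A)|=\rho+\sigma$. If $|P|=3$ then $c=\sigma+4$ and $|N(\A)|=\sigma+3$. A configuration that omits a vertex of $R$ and contains a vertex outside $R\cup P$ is not in $\A\cup N(\A)$. Thus $N(\A)$ is a cut-set.
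\end{proof}

\begin{lemma}\label{lem:cutvertex}
If $2\le k\le n-2$ and $Z$ is a cut vertex of $F_k(G)$, then $F_k(G)-Z$ has exactly two components, one of which is a single vertex.
\end{lemma}

\begin{proof}
Take any two components, and neighbors $X,Y$ of $Z$ in them. The moves from $Z$ to $X$ and $Y$ do not use disjoint edges of $G$, as otherwise $X$ and $Y$ have a second common neighbor. By complementation, assume that $Z=W+p$, $X=W+x$ and $Y=W+y$.

Let $wu$ be an edge with $w\in W$ and $u\notin W$. If $u\notin\{x,p,y\}$ then $\cf{w}{ux},\cf{w}{up},\cf{w}{uy}$ joins $X$ to $Y$. If $u=p$ then $\cf{w}{xp},\cf{w}{xy},\cf{w}{py}$ does so. Hence $N(W)\subseteq\{x,y\}$, and we may assume that some $w\in W$ is adjacent to $x$. Then $\cf{w}{xy}$ and $\cf{w}{xp}$ are in the component of $Y$.

If some $w'\in W$ is adjacent to $y$, then $\cf{w'}{xy}$ and $\cf{w'}{py}$ are in the component of $X$. So $w'\ne w$, and $\cf{ww'}{xpy}$ has neighbors in both components, which is impossible. If $x$ has a neighbor $u\notin W+p$, then $X,W+u,\cf{w}{ux},\cf{w}{up},\cf{w}{xp}$ joins the two components. Therefore $X$ has degree $1$. We have shown that exactly one of any two components is a single vertex, and the lemma follows.
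\end{proof}

\section{Families that Miss a Vertex}\label{sect:miss}

Let $k\ge2$, let $\A$ be a nonempty family of configurations, and let $p$ be a vertex in no member of $\A$. Let $W$ be a $(k-1)$-set with $W+p\in N(\A)$. Such $p$ and $W$ exist whenever $\bigcup\A\neq V$. Define
$$P:=\{u\notin W:W+u\in\A\}\qquad\text{and}\qquad O:=\{u\notin W:W+u\in N(\A)\}\enspace.$$
Thus $p\in O$, and the neighbors of $W+p$ in $\A$ are the sets $W+u$ with $u\in P\cap N(p)$. For $x\in P$,
\begin{equation}\label{eq:deg}
d(W+x)=d(W)-e(x,W)+e(x,P\cup O)\enspace.
\end{equation}

Let $w$ be a vertex of $W$ nearest to $p$. Let $\pi=(t_0,\dots,t_\ell)$ be a shortest path from $w$ to $p$, chosen with $t_{\ell-1}\in P$ if possible. In that case put $z:=t_{\ell-1}$. Otherwise let $z$ be any vertex of $P\cap N(p)$. Put
$$P^*:=P\setminus(V(\pi)+z)\qquad\text{and}\qquad\beta:=|O|+d(W)-e(z,W)\enspace.$$

A \emph{route} is a path in $F_k(G)$ that starts at a neighbor of a member of $\A$, ends at a configuration containing $p$, and uses no configuration containing $W$. Every route meets $N(\A)$. So $m$ disjoint routes show that $|N(\A)|\ge|O|+m$. When we list a route, it stops at the first configuration containing $p$. We start with two types of route.
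\begin{itemize}
\item \emph{Type 1}, for each edge $au$ with $a\in W$ and $u\notin W+z$: \ $\cf{a}{uz},\cf{a}{up}$.
\item \emph{Type 2}, for each $u\in P^*\setminus N(w)$: \ $\cf{w}{ut_1},\dots,\cf{w}{ut_\ell}$.
\end{itemize}

\begin{lemma}\label{lem:routes}
These routes are disjoint, so $|N(\A)|\ge\beta+|P^*\setminus N(w)|$. Moreover, $d(W+x)\le\beta+|P^*|$ for some $x\in P\setminus P^*$. In particular, if $|N(\A)|<\delta_k(G)$ then $w$ has a neighbor in $P^*$.
\end{lemma}

\begin{proof}
A configuration on a type-1 route determines $a$ and $u$. One on a type-2 route determines $u$, and could lie on a type-1 route only if $wu$ were an edge.

If $P=P^*+z$, take $x=z$ in \eqref{eq:deg}. Otherwise let $x=t_i$ be the first vertex of $\pi$ in $P$. Then $1\le i\le\ell-2$, so $e(z,W)=0$ and $x$ is not adjacent to $p$. If $x$ is adjacent to $z$, then $z=t_{i+1}$ by the choice of $\pi$. So $x$ has at most one neighbor in $P\setminus P^*$, and at most $|O|-1$ in $O$. Now apply \eqref{eq:deg}.
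\end{proof}

\begin{lemma}\label{lem:minimal}
Let $s<\delta_k(G)$, and let $\A$ be an inclusion-minimal nonempty family with $|N(\A)|\le s$. Then each member of $N(\A)$ has at least two neighbors in $\A$. Hence, in the notation above, $p$ has a neighbor $z'\in P^*$.
\end{lemma}

\begin{proof}
Clearly $|\A|\ge2$. If $A$ is the only neighbor of $Z\in N(\A)$ in $\A$, then $N(\A-A)\subseteq N(\A)-Z+A$, contrary to minimality. For the last claim take $Z=W+p$.
\end{proof}

The next lemma is where bottlenecks arise.

\begin{lemma}\label{lem:miss}
Let $k\ge3$ and $s<\delta_k(G)$. If some nonempty family $\A$ has $\bigcup\A\ne V$ and $|N(\A)|\le s$, then $G$ has a $k$-bottleneck of weight $s+1$.
\end{lemma}

\begin{proof}
We may assume that $\A$ is minimal. Choose $p$, and then choose $W$ to contain a neighbor of $p$ if possible. Let $z'$ be given by Lemma~\ref{lem:minimal}. Since $k\ge3$, there is an edge $w't$ with $w'\in W-w$ and $t\notin W-w$. Choose it with $t\ne w$ if possible. For $u\notin W\cup V(\pi)\cup\{z,z'\}$ define the path
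$$T(u):=\begin{cases}
\cf{w'}{uz'},\ \cf{ww'}{uz't_1},\ \cf{ww'}{ut_1p}&\text{if }t\in\{u,z'\},\\
\cf{w}{uz'},\ \cf{w'}{uz'},\ \cf{w'}{up}&\text{if }t=w,\\
\cf{w}{uz'},\ \cf{ww'}{uz't},\ \cf{ww'}{utp}&\text{otherwise.}
\end{cases}$$
It starts at a neighbor of $W+u\in\A$ or of $W+z'$, and so is a route, if
\begin{equation}\label{eq:T}
\text{$u\in P$ and $w$ is adjacent to $u$ or $z'$,\quad or\quad $t\ne z'$ and $u\in N(w)+t$.}
\end{equation}
Every configuration on $T(u)$ contains $u$, and its other vertices lie in $W\cup\{z',t,t_1,p\}$. Of two distinct indices $u$ at least one differs from $t$, so the paths $T(u)$ are disjoint. They also avoid the routes of types 1 and 2. Indeed, configurations on those routes omit just one vertex of $W$ and meet $\{z,t_1,\dots,t_\ell\}$. The only such configuration on $T(u)$ is $\cf{w'}{up}$ when $t=w$, and then $w'u$ is not an edge by the choice of $t$.

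Each $u\in P^*-z'$ has a type-2 route or a route $T(u)$. Select one for each $u$, and select all type-1 routes. By Lemma~\ref{lem:routes},
$$s\ge|N(\A)|\ge\beta+|P^*|-1\ge d(W+x)-1\ge s\enspace.$$
So equality holds throughout. Hence each selected route contains exactly one member of $N(\A)$, and every other member of $N(\A)$ contains $W$. In particular, no further route is disjoint from the selected ones. This holds for every permitted choice of $\pi,z,z'$ and $w't$.

It follows that $z'$ has no type-2 route, so $wz'$ is an edge. Thus $\pi=(w,p)$ or $\pi=(w,z,p)$, and $P^*=P-z$ and $x=z$. By \eqref{eq:T}, each $u\in P-z-z'$ has a route $T(u)$. So $u$ has no type-2 route, and $wu$ is an edge. Also $wz$ is an edge (if $\ell=1$, interchange $z$ and $z'$). Hence $w$ is adjacent to all of $P$, and any two vertices of $P\cap N(p)$ may serve as $z$ and $z'$. Moreover,
\begin{equation}\label{eq:tight}
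s+1=d(W+z)=d(W)-e(z,W)+|P\cup O|-1\enspace.
\end{equation}

We claim that $N(W)\subseteq P+p$. Suppose that $a\in W$ has a neighbor $u\notin W\cup P\cup\{p\}$. If $a\ne w$, take $w't=au$. If $a=w$, name $z$ and $z'$ so that $t\ne z'$. In both cases $T(u)$ is a further route, a contradiction.

We claim that $P$ is a set of twins. Let $u\in P-z$. If $a\in W$ is adjacent to $z$ but not to $u$, then $a\neq w$, so $t\neq w$, and $\cf{a}{uz},\cf{a}{up}$ is a further route. Hence $N(z)\cap W\subseteq N(u)$. Since $d(W+u)\ge s+1$, equations \eqref{eq:deg} and \eqref{eq:tight} show that $u$ and $z$ have the same neighbors in $W$, and that both are adjacent to all other vertices of $P\cup O$. This proves the claim.

First suppose that $\ell=2$, so $N(W)=P$. Let $r:=|P|\geq2$, and let $\rho\geq1$ vertices of $W$ be adjacent to $P$. By the choice of $W$, no member of $\A$ contains two neighbors of $p$. So $\cf{a}{uu'}\in N(\A)$ whenever $a\in W$ is adjacent to $P$ and $u,u'\in P$ are distinct. Comparing with the number of selected routes gives
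$$\rho\binom r2\le\rho(r-1)+r-2\enspace.$$
Thus $r=2$, or $r=3$ and $\rho=1$. Hence $(W,P)$ is a $k$-bottleneck of weight $s+1$.

Now suppose that $\ell=1$. The type-1 route for $wz'$ is $\cf{w}{zz'},\cf{w}{z'p}$. Its second configuration is adjacent to $W+z'$, and so is in $N(\A)$. Thus $\cf{w}{zz'}\in\A$. The last claim, applied to $W-w+z$ in place of $W$, shows that $w$ and $z'$ are twins. So $P+w$ is a set of twins. No $a\in W-w$ is adjacent to $p$, as otherwise $\cf{wa}{zz'p}$ is a member of $N(\A)$ on no selected route. Hence $N(W-w)=P+w$, and we may take $t=z$.

Suppose there is a vertex $u\in P-z-z'$. Then $\cf{w'}{uz'}$ is a neighbor of $W+u$ on no selected route, so it is in $\A$. But then $\cf{ww'}{uz'p}$ is a member of $N(\A)$ on no selected route. Therefore $P=\{z,z'\}$. The set $R:=V\setminus(W\cup P)$ has $n-k-1$ vertices, sends no edge to $W-w$, and has $p$ as its only vertex adjacent to $P+w$. Hence $(R,P+w)$ is a $k$-bottleneck of weight $d(R+z')=d(W+z)=s+1$.
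\end{proof}

Our induction also needs the following fact about two tokens.

\begin{lemma}\label{lem:two}
Let $n\ge5$ and $\delta_2(G)\ge3$. If $F_2(G)$ has a cut-set $\SSS$ of size $2$, then $G$ has a $2$-bottleneck $(R,P)$ of weight $3$ with $|P|=2$.
\end{lemma}

\begin{proof}
Weight $3$ forces $|P|=2$. If some vertex lies in all members of a component of $F_2(G)-\SSS$, apply Lemma~\ref{lem:miss} to their complements.

If some vertex lies in no member of a component, pass to a minimal subfamily as in Lemma~\ref{lem:minimal}. Here $W=\{w\}$, and Lemma~\ref{lem:routes} gives $|O|+|(N(w)-z)\cup P^*|\le2$. Thus $O=\{p\}$, $P^*=\{z'\}$ and $N(w)\subseteq\{z,z'\}$. Since $w$ has a neighbor in $P^*$, we have $\pi=(w,z,p)$ and $P=\{z,z'\}$. Since $d(\{w,z\})\ge3$, the vertices $z$ and $z'$ are adjacent. So $(\{w\},P)$ is the required bottleneck.

Now assume that all components are full. Let $v$ be a non-cut vertex of $G$. The pairs containing $v$ induce a connected subgraph with both signs, and so do the pairs avoiding $v$. Thus $v$ lies in exactly one zero. So $G$ has at most four non-cut vertices, and hence has at least two end-blocks. Since $\delta_2(G)\ge3$, the graph $G$ has at most one leaf, no end-block is a triangle, and no leaf has a neighbor of degree $2$. It follows that $G$ consists of a $2$-connected block on four vertices and a leaf $v$ attached to it. The pairs containing $v$ then induce a $2$-connected graph with both signs and only one zero, a contradiction.
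\end{proof}

\section{Cut-Sets with Full Components}\label{sect:full}

In this section we assume the following.
\begin{quote}
$(\ast)$ $3\le k\le n-3$, and $\SSS$ is a cut-set of $F_k(G)$ of size $s<\delta_k(G)$. Every component of $F_k(G)-\SSS$ is full. There are a path $(x,p,y)$ in $G$ and a $(k-1)$-set $W$ such that $W+x$ is positive and $W+y$ is negative.
\end{quote}
This assumption is preserved by taking complements and by exchanging the signs.

A \emph{box} on $K\subseteq V$ is the set of all configurations that agree with a given one outside $K$. It induces a copy of $F_j(G[K])$, where $j$ is the number of tokens in $K$. Call a box \emph{good} if $G[K]$ is connected, $2\le j\le|K|-2$, and the box contains both signs and at least $|K|-3$ zeros.

\begin{lemma}\label{lem:seed}
If $(\ast)$ holds then there is a good box.
\end{lemma}

\begin{proof}
By complementation, assume $p\notin W$. Then $W+p$ is a zero. Let $Q:=\{x,p,y\}$, and let $(w=t_0,t_1,\dots,t_\ell)$ be a shortest path from $W$ to $Q$. If $\ell=1$, the box on $Q+w$ containing $W+x$ is good. If $\ell=2$, the one on $Q+t_1+w$ is good, since the path $\cf{w}{t_1x},\cf{w}{t_1p},\cf{w}{t_1y}$ contains a second zero. We show that $\ell\ge3$ is impossible.

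Let $O$ be the set of vertices $u$ for which $W+u$ is a zero. Put
$$U_+:=\{u\in N(x):W+u\text{ is positive}\},\quad U_-:=\{u\in N(y):W+u\text{ is negative}\},$$
and let $U:=U_+\cup U_-$ and $m:=\min\{|U_+|,|U_-|\}$. For each neighbor $W'$ of $W$ in $F_{k-1}(G)$, one of the three sets $W'+q$ with $q\in Q$ is a zero. So $s\ge|O|+d(W)$. On the other hand,
$$s<\min\{d(W+x),d(W+y)\}\le|O|+d(W)+m\enspace.$$
A \emph{link} is a walk from a non-negative to a non-positive configuration that avoids all these sets $W'+q$ and all configurations containing $W$. Thus $m\ge1$, and there do not exist $m$ disjoint links.

Let $u_0:=t_{\ell-1}$. No other vertex $t_i$ is in $U$, and there is no edge from $W$ to $Q\cup U$. Given $u\in U_+-u_0$ and $u'\in U_--u_0$, start at $\cf{w}{t_1u}$. Move the token at $t_1$ along the path and through $Q$ to $u'$. Then move the token at $u$ through $Q$ and back along the path to $t_1$. This is a link, and disjoint pairs $(u,u')$ give disjoint links. Hence $u_0$ lies in one of the sets $U_+,U_-$, and that set has size $m$. Say it is $U_+$. We obtain $m-1$ disjoint links, leaving $u_0$ and some $u'\in U_-$ unpaired.

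Let $W_1:=W-w+t_1$. Suppose that $W_1$ has a neighbor $R$ in $F_{k-1}(G)$ that is disjoint from $Q\cup U$ and at distance $2$ from $W$. Then
$$W_1+u_0,\ R+u_0,\ R+x,\ R+p,\ R+y,\ R+u',\ W_1+u'$$
is an $m$-th disjoint link. So no such $R$ exists.

Consider an edge $w't$ with $w'\in W-w$ and $t\notin W-w$. If $t\neq t_1$, then $R=W_1-w'+t$ is such a set unless $t=w$ and $w'$ is adjacent to $t_1$. Hence some $w'\in W-w$ is adjacent to $t_1$, and $W-w$ has no other neighbor outside $W$. The same argument for $w'$ gives $N(W)=\{t_1\}$. The links obtained from $w$ and from $w'$ are disjoint, so $2(m-1)<m$ and $m=1$.

Every neighbor $t\notin W$ of $t_1$ is in $U$, as otherwise we could take $R=W-w+t$. Each of these neighbors can serve as $u_0$, and so is the only element of $U_+$ or of $U_-$. Therefore $d(W+t_1)\le2\le|O|+d(W)\le s$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:large}
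If $(\ast)$ holds then $s\ge n-3$.
\end{lemma}

\begin{proof}
Let $\B$ be a good box on a largest possible set $K$, with $j$ tokens in $K$ and $\zeta$ zeros. Suppose that $K\ne V$. Each vertex outside $K$ is a token throughout $\B$ or a hole throughout $\B$. For $M\subseteq V\setminus K$, let $\B(M)$ be the box on $K$ obtained by changing the status of the vertices in $M$. By maximality, if $M\neq\varnothing$ and $G[K\cup M]$ is connected, then
\begin{equation}\label{eq:max}
\text{the boxes $\B(M')$ with $\varnothing\ne M'\subseteq M$ contain fewer than $|M|$ zeros in total.}
\end{equation}
In particular, for $v\in N(K)$ the connected box $\B(v)$ has no zero. Its configurations thus have a common sign, which we call the sign of $v$.

We claim that a token $v\in N(K)$ and a hole $v'\in N(K)$ have the same sign. Suppose not, and let $q,q'\in K$ be neighbors of $v,v'$ respectively. In $\B(v,v')$, each configuration containing $q$ has a neighbor in $\B(v')$, and each one avoiding $q'$ has a neighbor in $\B(v)$. If $q\ne q'$, the $\binom{|K|-2}{j-1}\ge2$ configurations with both properties are zeros. If $q=q'$, an edge of $G[K]$ at $q$ gives equally many disjoint edges in $\B(v,v')$, each containing a zero. Both cases contradict \eqref{eq:max}.

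Suppose that both signs occur on $N(K)$. By the claim and complementation, we may assume that $N(K)$ consists of holes. Let $v,v'\in N(K)$ have opposite signs, with neighbors $q,q'\in K$. Every configuration in $\B(v,v')$ avoiding $q$ and $q'$ is a zero, and there are at least $\binom{|K|-2}{j-2}$ of them. So $j=2$ by \eqref{eq:max}. Two positive and two negative vertices would give four zeros, again contrary to \eqref{eq:max}.

Thus, up to complementation and exchange of signs, $N(K)$ contains a negative hole $v'$, and one of the following holds:
\begin{enumerate}[(a)]
\item $N(K)$ has no positive vertex;
\item $j=2$, the set $N(K)$ consists of holes, it has exactly one positive vertex $v$, and $\B(v,v')$ contains a zero.
\end{enumerate}
Let $\A$ be the set of positive configurations in $\B$. Let $q\in K$ be a neighbor of $v'$. No member of $\A$ contains $q$.

Let $H$ be the set of edges of $G-K$ that join a token to a hole. For $g\in H$, moving along $g$ matches $\B$ to its copy $\B(g)$, so $\B(g)$ contains a zero. Writing $d_K$ for the degree within $\B$, each $X\in\A$ satisfies
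\begin{equation}\label{eq:X}
d(X)=d_K(X)+|H|+\begin{cases}0&\text{in case (a),}\\ e(v,X\cap K)&\text{in case (b).}\end{cases}
\end{equation}
We have $H\ne\varnothing$. In case (a), $\A$ would otherwise be a union of components that are not full. In case (b), there is a token outside $K$ since $k\ge3$, and a shortest path from it to $K$ contains an edge of $H$. Fix $g\in H$.

\medskip
First suppose that $g$ has no end in $N(K)$. View $\A$ as a family in $F_j(G[K])$. Take a shortest path in $G[K]$ from $q$ to $\bigcup\A$, and now let $p$ be its last vertex outside $\bigcup\A$. Apply Lemma~\ref{lem:routes} to $G[K]$, $\A$ and $p$, and use its notation $W,w,\pi,z,P^*,x$. Then $X:=W+x\in\A$ has $d_K(X)\le\zeta+|P^*|$.

We construct walks after first making the move $g$. From $W+z$, move the token at $z$ to $p$, along the chosen path to $q$, and then to $v'$. From $W+u$, where $u\in P^*$, move the token at $w$ along $\pi$ to $p$, and likewise on to $v'$. These $|P^*|+1$ walks lie in $\B(g)\cup\B(g+v')$. They are disjoint, since the moving token never visits $P^*$. Each starts next to $\A$ and ends next to $\B(v')$, and so contains a zero. Hence
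$$s\ge\zeta+(|H|-1)+(|P^*|+1)\ge d_K(X)+|H|\enspace.$$
In case (b), $\B(v,v')$ supplies one more zero. If in addition $x$ is adjacent to $v$, then after the move $g$ the path $\{v,q\},\{v,v'\},\{x,v'\}$ supplies yet another. It is disjoint from the earlier walks because $x\notin P^*+w$. In every case \eqref{eq:X} gives $d(X)\le s$, a contradiction.

\medskip
Now suppose that $g$ has an end in $N(K)$. Then $G[K\cup g]$ is connected. By maximality, $\zeta=|K|-3$ and $\B(g)$ has exactly one zero.

At least $|K|-1$ configurations of $\B$ contain $q$ and none is positive, so two of them are negative. An edge of $G[K]$ at $q$ gives $\binom{|K|-2}{j-1}>\zeta$ disjoint edges in $\B$. One of these has no zero, and its end avoiding $q$ is a third negative configuration. In case (b), the same argument with $v$ gives $|\A|\ge3$.

The copy in $\B(g)$ of a nonzero configuration of $\B$ has the same sign or is the unique zero. So $\B(g)$ has at least two negative configurations. By Lemma~\ref{lem:cutvertex} it has at most one positive configuration, which has degree $1$ in $\B(g)$. Thus $|\A|\le2$, and we are in case (a). Moreover, either $|\A|=1$ or some member of $\A$ has degree $1$ in $\B$. So $d_K(X)\le\zeta$ for some $X\in\A$. By \eqref{eq:X}, $d(X)\le\zeta+|H|\le s$, a contradiction.

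Therefore $K=V$, and $s\ge n-3$.
\end{proof}

\section{Connectivity and Edge-Connectivity}\label{sect:main}

We use two known facts: $F_k(K_n)$ has connectivity $k(n-k)$~\cite{DR}, and $F_2(G)$ is $4$-connected if $G$ is $3$-connected~\cite[Theorem~6]{token}.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with $n$ vertices, and let $3\le k\le n-3$. If $G$ has a $k$-bottleneck of weight $\delta_k(G)$, then $\kappa(F_k(G))=\delta_k(G)-1$. Otherwise $\kappa(F_k(G))=\delta_k(G)$.
\end{theorem}

\begin{proof}
Every $k$-bottleneck has weight at least $\delta_k(G)$. So by Lemma~\ref{lem:upper} it suffices to prove the following: if $F_k(G)$ has a cut-set $\SSS$ of size $s<\delta_k(G)$, then $G$ has a $k$-bottleneck of weight $s+1$. Take a counterexample with $n$ minimum and, subject to that, with as many edges as possible. By Lemma~\ref{lem:miss} and complementation, all components of $F_k(G)-\SSS$ are full.

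Since $G$ is not complete, it has an induced path $(x,p,y)$. Suppose that $W+x$ and $W+y$ never have opposite signs. Then $\SSS$ is a cut-set of $F_k(G+xy)$, so $G+xy$ has a $k$-bottleneck $(R,P)$ of weight $s+1$. If $xy$ has an end in $P$, then it leaves $R+u$ for some $u\in P$, and $d(R+u)=s$ in $G$. Otherwise $(R,P)$ is a bottleneck of $G$ with the same weight. Both are contradictions. Hence $(\ast)$ holds, and $s\ge n-3$ by Lemma~\ref{lem:large}.

Put $h:=n-k$. Among the non-cut vertices of $G$, choose $v$ with smallest degree $D$. Let $d'$ denote the function $d$ of $G-v$. Say $a$ zeros avoid $v$ and $b$ zeros contain $v$, so $s=a+b$. By fullness, these give cut-sets of $F_k(G-v)$ and of $F_{k-1}(G-v)\simeq F_h(G-v)$ respectively. In particular $a,b\ge1$. Complementation interchanges $(k,a)$ and $(h,b)$.

\medskip\noindent\emph{Step 1. If $h\ge4$ or $a\le2$, then $b\le k-1$, and equality implies $D\ge k$.}

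Apply induction to $G-v$ if $h\ge4$, and Lemmas~\ref{lem:cutvertex} and~\ref{lem:two} if $h=3$. Either some $k$-set $A\subseteq V-v$ has $d'(A)\le a$, and we put $\epsilon:=0$; or $G-v$ has a $k$-bottleneck of weight $a+1\geq3$, and we put $\epsilon:=1$. In the latter case $V-v$ is partitioned into nonempty sets $I,P,J$, where $P$ is a set of twins of $G-v$, no edge joins $I$ to $J$, and one of the following holds:
\begin{enumerate}[(i)]
\item $|P|=2$ and $|I|=k-1$;
\item $|P|=3$, $|I|=k-1$, and exactly one vertex of $I$ is adjacent to $P$;
\item $|P|=3$, $|I|=k-2$, and exactly one vertex of $J$ is adjacent to $P$.
\end{enumerate}
Only (i) occurs if $h=3$. When $\epsilon=1$, let $A$ be any $k$-set with $I\subseteq A\subseteq I\cup P$. Since $d(A)>s$, in all cases
\begin{equation}\label{eq:A}
d'(A)\le a+\epsilon\qquad\text{and}\qquad e(v,A)\ge b+1-\epsilon\enspace.
\end{equation}
This proves Step 1 if $\epsilon=0$. So let $\epsilon=1$.

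Suppose that $b\ge k$. By \eqref{eq:A}, $b=k$, the vertex $v$ is adjacent to all of $I\cup P$, and $d(A)=s+1$. The closed neighborhood of each vertex of $I$ is contained in that of $v$. So these vertices are non-cut vertices, and by the choice of $v$ they are twins of $v$. Hence $I\cup P\cup\{v\}$ is a clique and $v$ has no neighbor in $J$. A vertex $u\in A\cap P$ does have one. Thus $d(A-u+v)<d(A)=s+1$, a contradiction.

Suppose that $b=k-1$ and $D\le k-1$. By \eqref{eq:A}, $N(v)$ is contained in every choice of $A$, so $N(v)=I$ and $|I|=k-1$. In case (i), let $\rho$ vertices of $I$ be adjacent to $P$. Then $\rho\le a$ and $\rho\le b$, so $d(I+v)=2\rho\le s$. In case (ii), $d(I+v)=3\le a$. Both are contradictions, which completes Step 1.

\medskip\noindent\emph{Step 2. Step 1 and its complementary version both apply.}

If Step 1 applies, then $k\ge4$ or $b\le2$, so the complementary version applies too. The converse is symmetric. It remains to exclude $k=h=3$ with $a,b\ge3$. Then $n=6$ and $\delta_3(G)\ge7$, so at most two non-edges cross any partition of $V$ into two triples. Any three non-edges that do not form a triangle cross a common such partition. So $G$ has at most two non-edges, or its non-edges form a triangle. Hence $G$ has no cut vertex, and $G-v$ has at most one non-edge and is $3$-connected. Thus $a,b\ge4$ and $\delta_3(G)\ge9$, so $G$ is complete, a contradiction.

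\medskip
We now have $a\le h-1$, $b\le k-1$ and $a+b\ge n-3$. By symmetry, assume that
$$b=k-1,\qquad D\ge k,\qquad a\ge h-2\enspace.$$
The complementary version of Step 1 gives $\epsilon'$, sets $I',P',J'$ if $\epsilon'=1$, and $h$-sets $B\subseteq V-v$ with
\begin{equation}\label{eq:B}
d'(B)\le b+\epsilon'\qquad\text{and}\qquad e(v,B)\ge a+1-\epsilon'\enspace.
\end{equation}

\noindent\emph{Step 3. Every vertex of $G$ has degree at least $D$.}

Suppose that $D\le a$. By \eqref{eq:B}, $\epsilon'=1$ and $N(v)\subseteq I'$. A vertex of $J'$ farthest from $P'$ is then a non-cut vertex of $G$. In cases (i) and (ii) its degree is less than $|J'\cup P'|=k$. In case (iii) we have $|J'|=k-2\ge2$, so this vertex is not adjacent to $P'$, and again its degree is less than $k$. This contradicts $D\ge k$.

Hence $D\ge a+1\ge h-1$, and $2D\ge n-1$. Suppose that $G$ has a cut vertex $c$. Each component of $G-c$ contains a non-cut vertex of $G$, and so has at least $D$ vertices. Thus there are two components, each with $D=k$ vertices. At most $k\le n-3\le s$ edges leave such a component, a contradiction. So $G$ has no cut vertex, and Step 3 follows.

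\medskip\noindent\emph{Step 4. The final count.}

The complements of $A+v$ and $B+v$ have $h-1$ and $k-1$ vertices. Also $d(A+v)=d'(A)+D-e(v,A)$, and likewise for $B$. By Step 3, \eqref{eq:A} and \eqref{eq:B},
\begin{align}
(h-1)(D-h+2)&\le d(A+v)\le D-k+a+2\epsilon\enspace,\label{eq:1}\\
(k-1)(D-k+2)&\le d(B+v)\le D+k-2-a+2\epsilon'\enspace.\label{eq:2}
\end{align}
Since $D\ge k\ge3$, the left side of \eqref{eq:2} is at least $2D-2$. Hence $D-k+a\le2\epsilon'$, so $\epsilon'=1$ and $a\le2$.

If $a=1$ then $\epsilon=0$ and $h=3$, and \eqref{eq:1} gives $2(D-1)\le2$, which is false. So $a=2$, $D=k$ and $h\in\{3,4\}$. Now \eqref{eq:1} gives $(h-1)(k-h+2)\le4$. Therefore $k=D=3$, $b=2$ and $s=4$.

Since $k=3$, we have $|P'|=2$ and $|J'|=1$. This bottleneck has weight $3$, so exactly one vertex of $I'$ is adjacent to $P'$. Thus $5\le d(P'\cup J')=2+e(v,P'\cup J')$, which forces $N(v)=P'\cup J'$. But then $e(v,B)=1$, contradicting \eqref{eq:B}.
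\end{proof}

Both values in Theorem~\ref{thm:main} occur for every $k\ge3$. Complete graphs give the larger one. For the smaller one, take disjoint copies of $K_{k+1}$ and $K_{k+2}$, and join one vertex of the second to two vertices of the first. These two vertices and the rest of $K_{k+1}$ form a $k$-bottleneck of weight $k+1=\delta_k(G)$. So $\kappa(F_k(G))=k$.

\begin{cor}\label{cor:cases}
Let $G$ be connected with minimum degree $t$, and let $3\le k\le n-3$. If $G$ is $3$-connected, or triangle-free, or $t>k$, then $\kappa(F_k(G))=\delta_k(G)$. In all cases $\kappa(F_k(G))\ge k(t-k+1)$.
\end{cor}

\begin{proof}
A graph with a $k$-bottleneck $(R,P)$ contains a triangle and has a cut-set of size at most $2$. If $|P|=3$ and $|R|=k-1$, then $t\le k-2$. Otherwise some set of $k+1-|P|$ vertices has all its outside neighbors in $P$, so $t\le k$. This proves the first claim. Since $\delta_k(G)\ge k(t-k+1)$, the second claim needs proof only if $t=k$ and there is a bottleneck. Then $P$ lies in a $(k+1)$-clique and has a neighbor outside it. The weight is at least the degree of a vertex of $P$, and so is at least $k+1$. Hence $\kappa(F_k(G))\geq k$.
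\end{proof}

For edge-connectivity there are no exceptions.

\begin{theorem}\label{thm:edge}
If $G$ is connected and $3\le k\le n-3$, then $\lambda(F_k(G))=\delta_k(G)$.
\end{theorem}

\begin{proof}
Take an edge-maximal counterexample, and a nonempty proper family $\A$ left by fewer than $\delta_k(G)$ edges. If every vertex on one side of this edge cut were incident to it, those vertices would have degree at most the size of the cut. So each side has a vertex not incident to the cut. Choosing one end of each cut edge therefore gives a cut-set. By Theorem~\ref{thm:main}, the cut is a matching and $G$ has a $k$-bottleneck $(R,P)$.

An edge cut that is a matching contains no edge of a triangle. A move along an edge of a triangle of $G$ lies in a triangle of $F_k(G)$. Hence $\A$ is invariant under the transposition $(uu')$ whenever $uu'$ is an edge of a triangle of $G$.

Let $u\in P$ have neighbors $r\in R$ and $r'\notin R\cup P$. Both $ru$ and $ur'$ lie in triangles, so $\A$ is invariant under $(rr')=(ru)(ur')(ru)$. Adding the missing edge $rr'$ to $G$ thus creates no edge leaving $\A$. This contradicts maximality.
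\end{proof}

\section{Triangle-Free Graphs}\label{sect:tri}

We now prove the conjecture of~\cite{trees}, with girth four in place of five.

\begin{theorem}\label{thm:tri}
If $G$ is connected and triangle-free, and $2\le k\le n-2$, then $\kappa(F_k(G))=\lambda(F_k(G))=\delta_k(G)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:cases} and complementation, assume $k=2$. We use induction on $n$, starting from the $3$-vertex path, for which the equality is clear. Let $n\ge4$, and suppose that $\SSS$ is a cut-set of size $s<\delta_2(G)$.

First suppose that some component $\A$ of $F_2(G)-\SSS$ is not full. If a vertex lies in all its members, take complements. For $n\ge5$, Lemma~\ref{lem:miss} then gives a bottleneck and hence a triangle. For $n=4$ the complements are again pairs. So assume that $\bigcup\A\ne V$, and apply Lemma~\ref{lem:routes}, where $W=\{w\}$. Then $w$ has a neighbor $u\in P^*$.

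Since $w$ and $u$ have no common neighbor, $u$ has at most $|P^*\setminus N(w)|+1-e(z,W)$ neighbors in $P^*+z$. Its only other possible neighbor in $P$ is $t_2$. If $t_2\in P-z$ then $\ell\ge4$, so $u$ is not adjacent to $p\in O$. By \eqref{eq:deg},
$$d(\{w,u\})\le d(W)-e(z,W)+|P^*\setminus N(w)|+|O|=\beta+|P^*\setminus N(w)|\le s\enspace,$$
a contradiction.

Now assume that all components are full. Fix an end-block of $G$ (possibly $G$ itself). Among the non-cut vertices of $G$ in it, choose $v$ of smallest degree. Some zero contains $v$, and by induction at least $\delta_2(G-v)$ zeros avoid $v$. So some pair $\{a,b\}$ is left by at most $s-1$ edges of $G-v$. Since $d(\{a,b\})>s$, both $a$ and $b$ are adjacent to $v$, and $d(\{a,b\})=s+1$. As $G$ is triangle-free, $\deg a+\deg b=s+1$. One of $a,b$ is a non-cut vertex in the end-block, say $b$. Then $d(\{a,v\})=\deg a+\deg v-2<s$, a contradiction.
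\end{proof}

\section{Open Problems}\label{sect:open}

Theorems~\ref{thm:main} and~\ref{thm:edge} do not extend to $k=1$, since $F_1(G)\simeq G$. They also fail for $k=2$, by an unbounded amount. Let $G$ consist of two copies of $K_m$, $m\geq4$, joined by one edge; see~\cite{trees}. Then $\delta_2(G)=2(m-2)$, but only $m-1$ edges of $F_2(G)$ leave the family of pairs inside one copy. Thus two tokens have obstructions other than bottlenecks.

\begin{open}
Determine $\kappa(F_2(G))$ and $\lambda(F_2(G))$ for every connected graph $G$. Is $\kappa(F_2(G))\ge\delta_2(G)-1$ whenever $G$ is $2$-connected?
\end{open}

One can also give the tokens colors. If every vertex carries its own token and a move swaps two adjacent tokens, then connectivity equals minimum degree, as shown by Krishnan and Li~\cite{KL}. Token graphs correspond to two colors.

\begin{open}
For which color multiplicities is the connectivity of the swap graph within $1$ of its minimum degree for every connected graph $G$?
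\end{open}

\begin{thebibliography}{9}
\bibitem{DR} M.~Daven and C.~A.~Rodger. The Johnson graph $J(v,k)$ has connectivity $\delta$. \emph{Congr. Numer.}, 139:123--128, 1999.
\bibitem{token} R.~Fabila-Monroy, D.~Flores-Pe\~naloza, C.~Huemer, F.~Hurtado, J.~Urrutia and D.~R.~Wood. Token graphs. \emph{Graphs Combin.}, 28:365--380, 2012. arXiv:0910.4774.
\bibitem{trees} R.~Fabila-Monroy, J.~Lea\~nos and A.~L.~Trujillo-Negrete. On the connectivity of token graphs of trees. \emph{Discrete Math. Theor. Comput. Sci.}, 24(1), \#9, 2022.
\bibitem{Fischer} J.~W.~Fischer. On the connectivity and diameter of token graphs from a vertex induced sub-graph perspective. arXiv:2212.14634.
\bibitem{KL} N.~Krishnan and R.~Li. Vertex connectivity of friends-and-strangers graphs. arXiv:2410.21334.
\bibitem{LN} J.~Lea\~nos and C.~Ndjatchi. The edge-connectivity of token graphs. \emph{Graphs Combin.}, 37:1013--1023, 2021.
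\bibitem{LT} J.~Lea\~nos and A.~L.~Trujillo-Negrete. The connectivity of token graphs. \emph{Graphs Combin.}, 34:777--790, 2018.
\bibitem{Watkins} M.~E.~Watkins. Connectivity of transitive graphs. \emph{J. Combin. Theory}, 8:23--29, 1970.
\end{thebibliography}

\end{document}
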